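\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf Photon, graviton and higher spin propagators on de Sitter in covariant gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the propagator of a massless field of integer spin $s\geq1$ on de Sitter space, in $D\geq4$ dimensions, can be de Sitter invariant, of Hadamard form, and consistent with its Ward-Takahashi identity. In local linear covariant gauges the answer depends on one number $\xi$, the eigenvalue of the gauge fixing weight on Killing tensors. If $\xi\neq0$, invariance forces an antipodal singularity. For generic members of the standard two-parameter family of gauges we then construct consistent propagators with maximal residual symmetry, and for the graviton we give the required breaking term in closed form. If $\xi=0$ and the ghosts have no additional zero modes, all three properties can be met. This yields an elementary invariant photon propagator in $D=4$ that contains a free gauge parameter.
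\end{abstract}

\maketitle

\section{Introduction}

The de Sitter invariant photon propagator in Feynman gauge goes back to Allen and Jacobson~\cite{AJ}, and the transverse one to Tsamis and Woodard~\cite{TW}. Domazet and Prokopec~\cite{DP} proposed an invariant propagator for any value of the gauge parameter $\xi$. Their construction uses a scalar Green's function with an unphysical source at the antipodal point. They named two open problems: the graviton propagator in general covariant gauges, and a proof that gravitons must break de Sitter symmetry.

The photon is now well understood. Youssef~\cite{You} in $D=4$, and Fr\"ob and Higuchi~\cite{FH} in any dimension, obtained invariant solutions with no antipodal singularity. Glavan and Prokopec~\cite{GP1,GP2} then showed that for $\xi\neq0$ these violate the Ward-Takahashi identity, and found a de Sitter breaking term that restores it. Theirs is the work closest to ours. An extension to power-law inflation is given in~\cite{DGP}.

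For the graviton, invariant solutions of the equation of motion are known in a two-parameter family of gauges~\cite{Allen86,HK,Mor,FHL}, and non-invariant ones in exact gauges~\cite{MTW}. The Ward identity has been verified in a non-covariant gauge~\cite{Gla}, and on the sphere with the ghost zero modes removed~\cite{BCFKL}. These zero modes are the Killing vectors, whose effect on the ghosts was studied in~\cite{FaH,GHL}. G\'erard and Wrochna~\cite{GW} proved that, because of them, the Euclidean vacuum in four-dimensional de Donder gauge fails a strong form of gauge invariance, and constructed an $O(4)$ invariant modification.

In this paper we treat all integer spins and all local linear covariant gauges together, and go beyond these works in three ways. We prove that for $\xi\neq0$ {\it no} invariant Hadamard propagator obeys the Ward identity, whatever the state. We construct propagators that do obey it, which for $s\geq2$ are to our knowledge new. Finally, we find local gauges with a free parameter in which the propagator need not break the symmetry at all.

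It helps to look first at the photon on Minkowski space. The gauge parameter may be taken to depend on momentum~\cite{LK}. Adding $B\,\partial^\mu A_\mu+\frac12BY(\partial^2)B$ to the Lagrangian gives
\begin{equation}
i\Delta_{\mu\nu}(p)=\frac{-i}{p^2}\Big[\eta_{\mu\nu}-\big(1-Y(-p^2)\big)\frac{p_\mu p_\nu}{p^2}\Big]\,,\qquad
\partial^\mu i\Delta_{\mu\nu}=-Y\partial'_\nu\, iG\,,
\label{flat}
\end{equation}
where $iG=-i/p^2$ is the ghost propagator. The second relation is the Ward identity, and it is compatible with Poincar\'e invariance for any $Y$. On Euclidean de Sitter space the point $p=0$ becomes a normalizable mode, and we shall see that the value $Y(0)$ decides whether the symmetry survives.

\section{Calculating the propagator}

\subsection{The equations and the main result}

We set $H=1$ and $d=D-1\geq3$. On the flat patch the metric is $a^2(-d\eta^2+d\vec x^{\,2})$, with $a=-1/\eta$, and we write $u=\ln a$. The invariant distance is
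\begin{equation}
y=aa'\big[\|\vec x-\vec x^{\,\prime}\|^2-(\eta-\eta')^2\big]\,,
\end{equation}
with the Keldysh prescriptions $y^{ab}$ of~\cite{DP}; in particular $y^{++}=y+i0$. The light cone of the antipodal point, $y=4$, intersects the patch at spacelike separation. The volume of the unit sphere $S^D$ is $\Omega=(4\pi)^{D/2}\Gamma(D/2)/\Gamma(D)$.

The field $\phi$ is a symmetric, double traceless tensor of rank $s$. The gauge parameter $\epsilon$ is symmetric and traceless, of rank $r=s-1$, and $\delta\phi=K\epsilon=s\nabla_{(\mu_1}\epsilon_{\mu_2\dots\mu_s)}$. A dot between tensors of rank $j$ means full contraction divided by $j!$, and $\dagger$ is the corresponding formal adjoint. We identify operators with their kernels, so that $GK^\dagger$ means $K$ acting on the second leg of $G(x;x')$. An operator is called covariant if it is built from $g_{\mu\nu}$ and $\nabla_\mu$ with real constant coefficients.

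The Casimir operator of the isometry group commutes with all covariant operators. On traceless tensors of rank $j$ it is ${\cal C}=-\Box+j(j+D-2)$. Define
\begin{equation}
W=2r(r+D-2)-{\cal C}\,,\qquad M_\beta=1-\frac\beta2\,g\,{\rm tr}\,,\qquad F_\beta=-K^\dagger M_\beta\,,
\end{equation}
where multiplication by $g$ is summed over the $s(s-1)/2$ placements of its indices. Fronsdal's kinetic operator~\cite{Fr,Law} is $E=M_1(W-KF_1)$, and it obeys
\begin{equation}
F_1K=W\,,\qquad EK=0\,,\qquad E^\dagger=E\,.
\end{equation}
For $s=1$, $E$ is the Maxwell operator and $F_\beta A=\nabla^\mu A_\mu$. For $s=2$, $E$ is the linearized Einstein operator and $(F_\beta h)_\mu=\nabla^\nu h_{\mu\nu}-\frac\beta2\nabla_\mu h$.

We consider the BRST invariant Lagrangian
\begin{equation}
{\cal L}=\tfrac12\phi\cdot E\phi+B\cdot F\phi+\tfrac12B\cdot YB+\bar c\cdot Pc\,,\qquad P=FK\,,
\label{L}
\end{equation}
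where $F$ and $Y$ are {\it arbitrary} covariant differential operators, and $B,c,\bar c$ have the index structure of $\epsilon$. The {\it standard gauges} have $F=F_\beta$ and constant $Y=\xi$. For them, eliminating $B$ gives the familiar term $-(F_\beta\phi)^2/(2\xi)$.

We need the following facts about the sphere (see {\it e.g.}~\cite{Law}). Traceless symmetric tensor fields of rank $j$ decompose into the $SO(D+1)$ representations $[n,l]$ with $n\geq j\geq l\geq0$, each occurring once, and
\begin{equation}
{\cal C}=n(n+D-1)+l(l+D-3)\quad\text{on }[n,l]\,.
\label{casimir}
\end{equation}
The kernel of $K$ is the space ${\cal K}=[r,r]$ of traceless Killing tensors. Its elements are sums of products of $r$ Killing vectors, and $W$ annihilates them.

It follows that covariant operators on gauge parameters act by numbers on each $[n,l]$, so they are symmetric and commute. Also, $[r,r]$ does not occur in $\phi$, which consists of traceless tensors of rank $s$ and $s-2$. Therefore
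\begin{equation}
F^\dagger k=0\,,\qquad Yk=\xi k\qquad(k\in{\cal K})\,,
\label{Fk}
\end{equation}
where the second equation defines $\xi$ in a general gauge. All these identities are polynomial in the embedding coordinates, so they hold on de Sitter space too. We write the projector onto ${\cal K}$, and its continuation, as
\begin{equation}
\Pi(x;x')=\kappa^{AB}k_A(x)k_B(x')\,,\qquad \rho\equiv\kappa^{AB}k_A\cdot k_B=\frac{\dim{\cal K}}{\Omega}>0\,,
\end{equation}
where $k_A$ is a basis of ${\cal K}$ and $\kappa^{AB}$ is invariant.

Let $i\Delta$ and $iG$ be the Keldysh propagators of $\phi$ and of the ghosts. BRST invariance of the state gives $\langle BB\rangle=0$ and $\langle B\phi\rangle=iGK^\dagger$. The field equations then become
\begin{equation}
PG=GP=\sigma\,,\qquad F\Delta=-YGK^\dagger\,,\qquad E\Delta+F^\dagger GK^\dagger=\sigma\,,
\label{eqs}
\end{equation}
where $\sigma={\rm diag}(1,-1)\,\delta^D(x-x')/\sqrt{-g}$, and $\Delta$ is symmetric under exchange of its legs. The middle equation is the Ward identity. For constant $Y=\xi\neq0$, inserting it in the last one gives the usual equation $(E-F^\dagger F/\xi)\Delta=\sigma$.

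We call a kernel {\it Hadamard} if its $(++)$ component is smooth for $y\neq0$ and has only singularities of type $y+i0$ on the light cone. The latter means that its wave front set there is contained in that of the scalar Feynman propagator. We call $F$ {\it admissible} if the zero modes of $P$ on the sphere are just the Killing tensors.

Appendix~\ref{appA} shows that $F_\beta$ is admissible for all but countably many $\beta$. For the photon it is always admissible. For the graviton the excluded values are $\beta=2-2d/[n(n+d)]$, $n\geq1$, so de Donder gauge $\beta=1$ is allowed.

\medskip
\noindent{\bf Theorem.} {\it Let $s\geq1$ and $D\geq4$.}

{\it (a) For any $F$ and $Y$, no solution of~(\ref{eqs}) has an invariant Hadamard $G$, or even an invariant Hadamard $KG$. If $\xi\neq0$, no solution has an invariant Hadamard $\Delta$. This holds on the flat patch and on global de Sitter space.}

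{\it (b) If $F$ is admissible, then~(\ref{eqs}) has the Hadamard solution~(\ref{solG})--(\ref{solD}) below. Its $\Delta$ is invariant when $\xi=0$. Hence an invariant Hadamard propagator exists if and only if $\xi=0$.}

{\it (c) In an admissible standard gauge with $\xi\neq0$, the choice~(\ref{V}) gives a propagator on the flat patch that is invariant under translations, rotations and dilatations. These generate a maximal proper subalgebra of $so(D,1)$, which is its exact symmetry algebra.}

\subsection{The antipodal singularity}

We first prove (a). Equations~(\ref{eqs}) imply
\begin{equation}
F(\Delta^{++}F^\dagger)=-Y\,,\qquad F(KG^{++})=1\,.
\end{equation}
It is therefore enough to study an invariant kernel $T$ that has only $y+i0$ singularities on the light cone and obeys $FT=Y_0$. Here $Y_0$ is a covariant differential operator, with eigenvalue $\xi_0$ on ${\cal K}$. We show that $T$ is singular at $y=4$ unless $\xi_0=0$.

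Since $F^\dagger k=0$, integration by parts gives $k\cdot F\phi=\nabla_\mu J^\mu[k,\phi]$, with $J^\mu$ a covariant bilinear differential expression. Form
\begin{equation}
{\cal J}^\mu(x;x')=\kappa^{AB}J^\mu\big[k_A\,,\;iT(\,\cdot\,;x')\cdot k_B(x')\big](x)\,.
\end{equation}
This is an invariant vector at $x$ and a scalar at $x'$. By invariance we may fix $x'$ and regard it as a distribution in $x$. Its divergence is supported at $x'$, and
\begin{equation}
\int d^Dx\sqrt{-g}\;\nabla_\mu{\cal J}^\mu=i\,\kappa^{AB}(Y_0k_A)\cdot k_B=i\xi_0\rho\,.
\label{flux}
\end{equation}

Normal coordinates $v^\mu$ around $x'$ cover the region $y<4$. Invariance under the Lorentz group that fixes $x'$ reads
\begin{equation}
(v_\mu\partial_\nu-v_\nu\partial_\mu){\cal J}_\rho=\eta_{\nu\rho}{\cal J}_\mu-\eta_{\mu\rho}{\cal J}_\nu\,.
\end{equation}
Multiply by $v_\lambda$, antisymmetrize in $\lambda\mu\nu$, and contract with $\eta^{\nu\rho}$. The left side vanishes, leaving $(D-2)\,v_{[\lambda}{\cal J}_{\mu]}=0$. Thus, away from $x'$, ${\cal J}_\mu=j\,\partial_\mu y$, where $j$ is an invariant distribution and so depends locally on $y$ alone. Conservation requires
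\begin{equation}
(4y-y^2)j'+D(2-y)j=0\,.
\end{equation}

Near either half of the light cone, the distributional solutions are spanned by $(y\pm i0)^{-D/2}(4-y)^{-D/2}$. Our hypothesis selects the upper sign. Both halves border the connected region $0<y<4$, so the coefficient is the same for both. Hence ${\cal J}_\mu=C\,\partial_\mu iG_0$ away from $x'$, where
\begin{equation}
\frac{d\,iG_0}{dy}=-\frac{\Gamma(D/2)}{4\pi^{D/2}}\,(y+i0)^{-D/2}\Big(1-\frac y4\Big)^{-D/2}\,.
\end{equation}
The normalization is that of the flat scalar propagator, so that $\Box\, iG_0=i\delta^D/\sqrt{-g}$ for $y<4$.

The difference ${\cal J}_\mu-C\partial_\mu iG_0$ is supported at $x'$, so its divergence integrates to zero. Comparing with~(\ref{flux}) gives $C=\xi_0\rho$, that is,
\begin{equation}
{\cal J}_\mu=-\xi_0\,\frac{\dim{\cal K}}{\Omega}\,\frac{\Gamma(D/2)}{4\pi^{D/2}}\;\frac{\partial_\mu y}{[y(1-y/4)]^{D/2}}\qquad(0<y<4)\,.
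\label{antipodal}
\end{equation}
For $\xi_0\neq0$ this diverges as $y\to4$, and so $T$ cannot be smooth there. This proves (a).

The function $G_0$ is the Green's function with an antipodal source that was used in~\cite{DP}. Equation~(\ref{antipodal}) shows that its singularity cannot be avoided, for any spin, if one insists on both invariance and the Ward identity at $\xi\neq0$.

\subsection{Solving the equations on de Sitter}

We now prove (b), beginning on the sphere. Let $P^{-1}$ be the inverse of $P$ on the complement of ${\cal K}$, extended by zero on ${\cal K}$. Appendix~\ref{appA} shows that $L=E-F^\dagger F$ has no zero modes. From $K^\dagger L=-PF$ and $\Pi F=0$ we get
\begin{equation}
FL^{-1}=-P^{-1}K^\dagger\,,\qquad PP^{-2}=P^{-1}\,,\qquad YP^{-2}=P^{-2}Y\,.
\label{ids}
\end{equation}

In Appendix~\ref{appB} we continue $L^{-1}$, $P^{-1}$ and $P^{-2}$ to invariant Hadamard kernels on de Sitter space, denoted by square brackets. Each is a finite number of derivatives acting on scalar propagators and their mass derivatives, plus a polynomial. The identities~(\ref{ids}) survive the continuation, including their contact terms. Define the Euclidean propagators
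\begin{equation}
G_E=[P^{-1}]\,,\qquad \Delta_E=[L^{-1}]+K(1-Y)[P^{-2}]K^\dagger\,.
\label{DE}
\end{equation}
Using~(\ref{ids}), $L[L^{-1}]=\sigma$ and $EK=0$, we find
\begin{equation}
P\,iG_E=iG_E\,P=i\sigma+\Pi\,,\qquad F\Delta_E=-YG_EK^\dagger\,,\qquad E\Delta_E+F^\dagger G_EK^\dagger=\sigma\,.
\label{eqsE}
\end{equation}
This differs from~(\ref{eqs}) only by the term $\Pi$. In the standard gauges, $\Delta_E$ is the known invariant propagator of~\cite{FH} for $s=1$ and of~\cite{Allen86,HK,FHL} for $s=2$.

To remove $\Pi$, choose smooth solutions of
\begin{equation}
PV_A=k_A\,.
\label{PV}
\end{equation}
These always exist. For example, let $\chi$ be a smooth function of global time that rises from 0 to 1 over a finite interval. Then $V_A=P^{-1}_{\rm ret}\chi k_A+P^{-1}_{\rm adv}(1-\chi)k_A$ is a solution, with the inverses of Appendix~\ref{appB}. Now set, for all four Keldysh components,
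\begin{align}
iG(x;x')&=iG_E(x;x')-\kappa^{AB}\big[k_A(x)V_B(x')+V_A(x)k_B(x')\big]\,,
\label{solG}\\
i\Delta(x;x')&=i\Delta_E(x;x')+\xi\,\kappa^{AB}\,(KV_A)(x)\,(KV_B)(x')\,.
\label{solD}
\end{align}

Since $Pk_A=0$, the term added in~(\ref{solG}) cancels $\Pi$ on both legs. Since $Kk_A=0$,
\begin{equation}
iGK^\dagger=iG_EK^\dagger-\kappa^{AB}k_A(x)(KV_B)(x')\,.
\end{equation}
By~(\ref{Fk}), the right side of the Ward identity therefore changes by $\xi\kappa^{AB}k_A(x)(KV_B)(x')$. The left side changes by the same amount, because $FKV_A=k_A$. The last equation in~(\ref{eqs}) is unchanged, because $EK=0$ and $F^\dagger k_A=0$. The added terms are smooth and symmetric, and $\Delta=\Delta_E$ when $\xi=0$. This proves (b).

\subsection{The least breaking solution}

To prove (c) we need a better choice of $V_A$. Take components in the frame $e_0=-\eta\partial_\eta$, $e_i=-\eta\partial_i$. Then
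\begin{equation}
u^\mu\nabla_\mu=\theta\equiv\eta\partial_\eta\,,\qquad\nabla_{e_i}=-\eta\partial_i+\Sigma_i\,,
\end{equation}
where $u_\mu=\partial_\mu u$ and $\Sigma_i$ are the constant boost matrices. On the part of a traceless rank $j$ tensor that has spatial spin $\ell\leq j$, one has $\Sigma_i\Sigma_i=j(j+d-1)-\ell(\ell+d-2)$. Inserting $\Box=-\theta^2+d\,\theta+(\Sigma_i-\eta\partial_i)^2$ into $W$ gives
\begin{equation}
W=W_0+W_1\,,\qquad
W_0=(r+\theta)(r+d-\theta)+(r-\ell)(r+\ell+d-2)\,,\qquad
W_1=\eta^2\partial_i\partial_i-2\eta\Sigma_i\partial_i\,.
\end{equation}

Let ${\cal T}_j$ be the space of traceless rank $j$ tensors whose frame components are $\eta^{-r}$ times a polynomial of degree at most $2r$ in $(\eta,\vec x\,)$. The frame components of a Killing vector are $\eta^{-1}$ times a polynomial of degree at most two, so ${\cal K}\subset{\cal T}_r$.

On ${\cal T}_j$ the operator $\theta$ has eigenvalues between $-r$ and $r$, while $W_1$ strictly raises the power of $\eta$. For $j\leq r$, the eigenvalues of $W_0$ are positive, except when $\theta=-r$ and $\ell=r$. Consequently $W$ is invertible on ${\cal T}_{r-1}$. It is also invertible on the subspace ${\cal T}_r^+\subset{\cal T}_r$ with no $\eta^{-r}$ term, which contains $(\theta+r)k$ for every $k\in{\cal K}$. We can thus define
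\begin{equation}
V[k]=-\frac{1}{d+2r}\Big[u\,k-2W^{-1}(\theta+r)k\Big]\,,\qquad
W^{-1}=\sum_{m=0}^{2r}\big(-W_0^{-1}W_1\big)^mW_0^{-1}\quad\text{on }{\cal T}^+_r\,.
\label{V}
\end{equation}

Since $\Box u=-d$ and $Wk=0$, we have $W(uk)=-(d+2r)k+2(\theta+r)k$, and so $WV=k$. For $r\geq1$, the logarithm drops out of $\nabla\cdot V$ because $\nabla\cdot k=0$. Hence $\nabla\cdot V$ lies in ${\cal T}_{r-1}$. There it obeys $W\nabla\cdot V=\nabla\cdot k=0$, and must vanish. Thus ${\rm tr}\,KV=2\nabla\cdot V=0$, and
\begin{equation}
F_\beta KV=F_1KV=WV=k\qquad\text{for every }\beta\,.
\end{equation}
So $V_A=V[k_A]$ solves~(\ref{PV}).

Translations, rotations and dilatations preserve ${\cal T}_r^+$ and commute with $\theta$ and $W$. They change $u$ at most by a constant, which drops out of $KV$ because $Kk=0$. The map $k\mapsto KV[k]$ therefore commutes with them, and they leave~(\ref{solD}) invariant.

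The quotient of $so(D,1)$ by this subalgebra is the vector representation of the rotations, which is irreducible. Any larger subalgebra is then all of $so(D,1)$, which part (a) excludes. This completes the proof of the theorem.

For the photon, $k=1$, $\Pi=1/\Omega$ and $V=-u/d$. The term added in~(\ref{solG}) is $\ln(aa')/(d\,\Omega)$, the familiar logarithm of the massless scalar propagator~\cite{AF,OW}. The term added in~(\ref{solD}) is $\xi u_\mu u'_\nu/(d^2\Omega)$, in exact agreement with~\cite{GP1}.

For the graviton the sum over Killing vectors is performed in Appendix~\ref{appC}. The result, valid for every admissible $\beta$, is
\begin{equation}
i[{}_{\mu\nu}\Delta_{\rho\sigma}]=i[{}_{\mu\nu}\Delta^E_{\rho\sigma}]+\frac{2\xi}{(D+1)\Omega}\Big\{u_{(\mu}N_{\nu)(\rho}u'_{\sigma)}-a^2u_{(\mu}\Delta x_{\nu)}S'_{\rho\sigma}+a'^2S_{\mu\nu}u'_{(\rho}\Delta x_{\sigma)}-S_{\mu\nu}S'_{\rho\sigma}\Big\}\,.
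\label{graviton}
\end{equation}
Here $u_\mu=a\delta^0_\mu$, $S_{\mu\nu}=(g_{\mu\nu}+Du_\mu u_\nu)/d$, and primed objects are evaluated at $x'$. The tensors $\Delta x$ and $N$ are purely spatial, with $\Delta x_i=x^i-x'^i$ and
\begin{equation}
N_{ij}=(aa')^2\Big(\Delta x_i\Delta x_j-\frac12\|\Delta\vec x\|^2\delta_{ij}\Big)+\Big(\frac12+\frac{D+1}{(D-1)^2}\Big)(a^2+a'^2)\,\delta_{ij}\,.
\label{N}
\end{equation}
In $D=4$ the prefactor in~(\ref{graviton}) is $3\xi/(20\pi^2)$. Together with the explicit $\Delta_E$ of~\cite{FHL}, this is a graviton propagator in general covariant gauges that obeys its Ward identity.

\subsection{An invariant propagator with a free gauge parameter}

Among the standard gauges, only Landau gauge has $\xi=0$. The theorem allows many others. Let $F_\beta$ be admissible, write $P_\beta=F_\beta K$, and let $\mu^2$ be a real number that is not an eigenvalue of $P_\beta$ on the sphere. Choose
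\begin{equation}
F=(P_\beta-\mu^2)F_\beta\,,\qquad Y=\zeta P_\beta(P_\beta-\mu^2)=\zeta P\,.
\label{newgauge}
\end{equation}
This gauge is local and admissible, and it has $\xi=0$ for every real $\zeta$.

At $\zeta=0$ the propagator is the unique solution of $F_\beta\Delta=0$ and $E\Delta=1-F_\beta^\dagger P_\beta^{-1}K^\dagger$, both on the sphere and among retarded kernels. It is therefore the Landau gauge propagator $\Delta_{\rm L}$. Equation~(\ref{DE}) then gives
\begin{equation}
\Delta=\Delta_{\rm L}-\frac{\zeta}{\mu^2}\,K\Big\{\big[(P_\beta-\mu^2)^{-1}\big]-\big[P_\beta^{-1}\big]\Big\}K^\dagger\,.
\label{invprop}
\end{equation}
This propagator is invariant and Hadamard. It satisfies its Ward identity, which in this gauge is the local equation $F\Delta=-\zeta\sigma K^\dagger$. For the photon it corresponds to $Y=\zeta p^2/(p^2+\mu^2)$ in~(\ref{flat}), so at short distances it looks like the standard propagator with gauge parameter $\zeta$.

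For the photon in $D=4$ with $\mu^2=2$, everything is elementary. The two kernels in braces, multiplied by $i$, are
\begin{equation}
\frac1{4\pi^2y}\qquad\text{and}\qquad i[\Box^{-1}]=\frac1{4\pi^2}\Big(\frac1y-\frac12\ln y\Big)+{\rm const}\,.
\end{equation}
Following~\cite{DP}, write $i\Delta_{\mu\nu}=(\partial_\mu\partial'_\nu y)A_1+\partial_\mu\partial'_\nu A_2$. Away from coincidence,
\begin{equation}
E\,i\Delta=(\partial\partial'y)\big[(4y-y^2)A_1''+3(2-y)A_1'\big]+(\partial y)(\partial'y)\big[3A_1'-(2-y)A_1''\big]\,.
\end{equation}
For $A_1=-1/(8\pi^2y)$ this equals $\partial\partial'i[\Box^{-1}]$, as it should, and $A_1$ has the correct flat space normalization. At $\zeta=0$, transversality requires
\begin{equation}
\frac{\big[(4y-y^2)^2A_2'\big]'}{4y-y^2}=\frac1{8\pi^2}\Big(\frac2y-3\ln\frac y4+C\Big)\,.
\end{equation}
We integrate from $y=0$, so that $A_2$ has no pole there. Regularity at $y=4$ then fixes $C=-4$. (The obstruction found in Appendix~C of~\cite{DP} arises when this constant is not left free.) Adding the $\zeta$ term of~(\ref{invprop}) gives
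\begin{equation}
i\Delta_{\mu\nu}=-\frac{\partial_\mu\partial'_\nu y}{8\pi^2y}+\partial_\mu\partial'_\nu A_2(y)\,,\qquad
A_2'=\frac1{8\pi^2}\bigg[\frac{2-y}{y(4-y)}-\frac{6-y}{(4-y)^2}\ln\frac y4-\frac{\zeta}{2y}\bigg]\,.
\label{photon4}
\end{equation}

The poles at $y=4$ cancel between the first two terms of $A_2'$. The divergence is $\nabla^\mu i\Delta_{\mu\nu}=-\zeta\,\partial'_\nu(4\pi^2y)^{-1}$, and acting on it with $\Box-2$ reproduces the Ward identity. In electrodynamics $B$ and the ghosts appear in no vertex, so the symmetry breaking in their propagators never enters a diagram.

\section{Response to a conserved source}

Let $J$ be a source that vanishes in the far past and is conserved, $K^\dagger J=0$. The terms added in~(\ref{solG})--(\ref{solD}) are the same for all Keldysh components, so they cancel in $\Delta^{\rm ret}=\Delta^{++}-\Delta^{+-}$. Equations~(\ref{DE}) and~(\ref{eqs}) give
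\begin{equation}
\Delta^{\rm ret}J=L^{-1}_{\rm ret}J\,,\qquad E\,\Delta^{\rm ret}J=J\,,\qquad F\,\Delta^{\rm ret}J=0\,.
\end{equation}
The response solves the gauge invariant field equation and is independent of $Y$. For the photon, these are Maxwell's equations.

Similarly, the $Y$ dependent and the symmetry breaking parts of $\Delta$ have the form $K(\cdots)K^\dagger$. They drop out between compactly supported conserved sources, so all gauge invariant two-point functions are those of $\Delta_E$ and are de Sitter invariant. Tests of this kind, such as the response to a point charge in~\cite{DP}, therefore cannot tell $\Delta$ from $\Delta_E$.

\section{The gauge fixing term at one loop}

A test that does distinguish them is the expectation value of the gauge fixing term. In a standard gauge with $\xi\neq0$ we have $F\phi=-\xi B$, so the Wightman function of $F\phi$ must vanish in a physical state. Equations~(\ref{eqsE}) and~(\ref{eqs}) give
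\begin{equation}
F\,i\Delta_E^{-+}F^\dagger=-\xi\,\Pi\,,\qquad F\,i\Delta^{-+}F^\dagger=0\,.
\end{equation}
Both are smooth, and no regularization is needed at coincidence. Restoring $H$, the Euclidean propagator yields
\begin{equation}
\Big\langle-\frac1{2\xi}(F\phi)^2\Big\rangle_E=\frac{\dim{\cal K}}{2\Omega}\,H^D\,,
\end{equation}
while our propagator yields zero.

The spurious value depends on neither $\xi$ nor $\beta$, so varying the gauge parameters would not reveal it. In $D=4$ it is $3H^4/(16\pi^2)$ for the photon, corresponding to the spurious stress-energy found in~\cite{GP1}. For the graviton it is $15H^4/(8\pi^2)$.

\section{Conclusions and discussion}

For every integer spin and every admissible local covariant gauge, an invariant Hadamard propagator that obeys the Ward identity exists exactly when the gauge fixing weight annihilates the Killing tensors. When it does not, the propagator~(\ref{solD}) satisfies all the equations, and in the standard gauges the choice~(\ref{V}) breaks only the $D-1$ special conformal generators. For the graviton the propagator is~(\ref{graviton}). The photon propagator~(\ref{photon4}) is invariant, has a free gauge parameter, has no antipodal singularity, and obeys its Ward identity.

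The breaking that we have proved unavoidable is confined to the gauge sector of the free theory. It settles the question raised in~\cite{DP} for propagators in covariant gauges, but it does not imply an instability of de Sitter space. The theorem concerns the unmodified system~(\ref{eqs}). Removing the ghost zero modes, as in~\cite{GHL,BCFKL}, changes the ghost equation and is a different prescription. Finally, parts (b) and (c) leave out the exceptional values of $\beta$, although part (a) covers them.

\appendix

\section{Zero modes on the sphere}
\label{appA}

{\it Admissible gauges.} On each $[n,l]\neq[r,r]$ the eigenvalue of $P_\beta$ is affine in $\beta$. It is negative at $\beta=0$, where $P_\beta=-K^\dagger K$. Each representation thus excludes at most one value of $\beta$.

For $s=2$, $P_\beta$ equals $W$ on transverse vectors, where it vanishes only on $[1,1]$. On gradients, $P_\beta\nabla\chi=\nabla[(2-\beta)\Box+2d]\chi$. With $\Box=-n(n+d)$ this gives the values quoted in the text.

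{\it Zero modes of $E$ are pure gauge.} The operator $M_1$ is invertible: its eigenvalues are 1 and, for $s\geq2$, $(6-D-2s)/2$. Hence $E\phi=0$ means $W\phi=KF_1\phi$. We may assume that $\phi$ belongs to one type $[n,l]$. If $W\neq0$ on that type, then $\phi=KF_1\phi/W$ is pure gauge.

Suppose instead that $W=0$. The eigenvalue~(\ref{casimir}) increases strictly with both $n$ and $l$, we have $n\geq l$, and $[r,r]$ does not occur in $\phi$. This forces $n>r>l$. Such a type occurs twice in $\phi$ and once in $\epsilon$, and $K$ is injective on it, so $F_1\phi=0$.

Since $F_1^\dagger=-M_1K$ is injective on this type, $F_1$ is onto, and its kernel consists of exactly one copy of $[n,l]$. The pure gauge copy lies in this kernel, because $F_1K=W=0$. So again $\phi$ is pure gauge.

{\it The operator $L$ has no zero modes.} If $L\phi=0$, applying $K^\dagger$ gives $PF\phi=0$. For admissible $F$ this means $F\phi\in{\cal K}$, and then $F\phi=0$ because $\Pi F=0$. Thus $E\phi=0$, and $\phi=K\epsilon$. Now $P\epsilon=0$, so $\epsilon\in{\cal K}$ and $\phi=0$.

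\section{Continuation from the sphere}
\label{appB}

Let ${\cal O}$ be a symmetric covariant differential operator whose zero modes on the sphere form a finite dimensional space, with projector $\Pi_{\cal O}$. Let ${\cal O}^{-1}$ be its inverse on the complement, extended by zero. We construct an invariant Hadamard kernel $[{\cal O}^{-1}]$ with
\begin{equation}
{\cal O}\,i[{\cal O}^{-1}]=i\sigma+\Pi_{\cal O}\,.
\label{Oinv}
\end{equation}
The text uses ${\cal O}=L,P,P^2$ and $P_\beta-\mu^2$.

{\it Reduction to scalars.} Describe tensors by their Cartesian components in the embedding space, with coordinates $X$. Our tensor bundle is then the image of an invariant polynomial projector in a trivial bundle, of some rank $\nu$. Extend ${\cal O}$ by the identity on the complementary subbundle, and let $\Box_0$ be the scalar d'Alembertian acting on each component.

Let ${\cal D}_m$ be the space of invariant differential operators of order at most $m$ on the trivial bundle. Their coefficients are polynomials in $X$. An invariant principal symbol is fixed by its value on one unit covector, so $\dim{\cal D}_m-\dim{\cal D}_{m-1}\leq\nu^2$.

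We now use a dimension count of the kind familiar from the theory of Ore rings. The map $Q\mapsto{\cal O}Q$ is injective, because a nonzero differential operator cannot have a finite dimensional range. If ${\cal O}$ has order $m_0$, then ${\cal O}{\cal D}_m$ has codimension at most $m_0\nu^2$ in ${\cal D}_{m+m_0}$. The polynomials in $\Box_0$ form a subspace of ${\cal D}_{m+m_0}$ of dimension greater than $m/2$. For large $m$ the two subspaces must intersect, so
\begin{equation}
{\cal O}\,Q=q(\Box_0)
\end{equation}
for some invariant differential operator $Q$ and some nonzero polynomial $q$. Multiplying by $\Box_0$ if necessary, we take $q$ to be nonconstant.

The scalar propagator with squared mass $z$ is~\cite{CT}
\begin{equation}
R_z(y)=\frac{\Gamma(\frac d2+\lambda)\Gamma(\frac d2-\lambda)}{(4\pi)^{D/2}\Gamma(\frac D2)}\;{}_2F_1\Big(\frac d2+\lambda,\frac d2-\lambda;\frac D2;1-\frac y4\Big)\,,\qquad\lambda^2=\frac{d^2}4-z\,.
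\end{equation}
It obeys $(\Box-z)R_z=-\delta$ on the sphere, and $(\Box-z)R_z(y^{ab})=i\sigma^{ab}$ on de Sitter space. It is meromorphic in $z$, with simple poles at $z=-n(n+d)$ whose residues are polynomials in $y$. Define
\begin{equation}
R_q(y)=\oint\frac{dz}{2\pi i}\,\frac{R_z(y)}{q(z)}\,,
\end{equation}
where the contour consists of small circles around the roots of $q$. We use
\begin{equation}
q(\Box)=q(z)+\frac{q(\Box)-q(z)}{\Box-z}\,(\Box-z)\,,\qquad
\oint\frac{dz}{2\pi i}\,\frac{q(\Box)-q(z)}{(\Box-z)\,q(z)}=1\,,
\end{equation}
the second of which follows from the residue at infinity. They give $q(\Box)R_q=-\delta+\varpi$ on the sphere and $q(\Box)R_q=i\sigma+\varpi$ on de Sitter space, with the same polynomial $\varpi(y)$.

On the sphere, $U=-{\cal O}^{-1}-QR_q$ obeys ${\cal O}U=\Pi_{\cal O}-\varpi$. The right side has finite rank and ${\cal O}$ has finitely many zero modes. Hence $U$ vanishes on all but finitely many representations, and its kernel is a polynomial in $X$ and $X'$. We define
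\begin{equation}
i[{\cal O}^{-1}]^{ab}=Q\,R_q(y^{ab})+U\,,
\label{cont}
\end{equation}
projected back to the tensor bundle. This is invariant, it is Hadamard because $R_z$ is, and it satisfies~(\ref{Oinv}).

{\it Transfer of identities.} The two Wightman components of~(\ref{cont}) are boundary values of the analytic continuation of the Euclidean kernel. They inherit its exchange symmetry, and every differential identity that it obeys away from coincidence.

The retarded combination $[{\cal O}^{-1}]^{++}-[{\cal O}^{-1}]^{+-}$ equals $Q\,q(\Box_0)^{-1}_{\rm ret}$, a retarded right inverse of ${\cal O}$. In the same way we obtain an advanced right inverse, whose transpose is a retarded left inverse because ${\cal O}$ is symmetric. The two retarded inverses therefore coincide, and ${\cal O}^{-1}_{\rm ret}$ is unique and two-sided.

The identities~(\ref{ids}) hold for retarded inverses by direct algebra, as in~\cite{FT}. For instance, multiplying $K^\dagger L=-PF$ by $P^{-1}_{\rm ret}$ on the left and $L^{-1}_{\rm ret}$ on the right gives the first of them. Finally, for all our kernels,
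\begin{equation}
\Delta^{++}=\Delta^{+-}+\Delta^{\rm ret}=\Delta^{-+}+\Delta^{\rm adv}\,,\qquad\Delta^{--}=\Delta^{-+}-\Delta^{\rm ret}\,.
\end{equation}
So the identities and the exchange symmetry hold for all four components, including contact terms.

\section{The graviton tensor structures}
\label{appC}

We have $u^\mu u_\mu=-1$ and $\nabla_\mu u_\nu=-g_{\mu\nu}-u_\mu u_\nu$. For a Killing vector $k$, put $f=u^\mu k_\mu$ and $f_\mu=\partial_\mu f$. The function $f$ is independent of $\eta$ and at most linear in $\vec x$, so $\nabla_\mu f_\nu=-2u_{(\mu}f_{\nu)}$. Differentiating the definition of $f$ gives $(\theta+1)k_\mu=-fu_\mu-f_\mu$.

On vectors $W=\Box+d$, and
\begin{equation}
W(fu_\mu)=2d\,fu_\mu-2f_\mu\,,\qquad Wf_\mu=2d\,f_\mu\,.
\end{equation}
Equation~(\ref{V}) therefore becomes
\begin{equation}
V_\mu=-\frac1{D+1}\Big[u\,k_\mu+\frac1d\,fu_\mu+\frac D{d^2}\,f_\mu\Big]\,.
\end{equation}
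Its symmetrized derivative is
\begin{equation}
(KV)_{\mu\nu}=-\frac2{D+1}\Big[u_{(\mu}w_{\nu)}-fS_{\mu\nu}\Big]\,,\qquad w_\mu=k_\mu+fu_\mu-\frac{D+1}{d^2}f_\mu\,,
\label{KV}
\end{equation}
where $w_\mu$ is purely spatial. One can check directly that~(\ref{KV}) is traceless and has divergence $k_\nu$.

Summing over the Killing vectors $X_IdX_J-X_JdX_I$, and normalizing the trace to $\rho=D(D+1)/(2\Omega)$, gives
\begin{equation}
\Pi_{\mu\nu}=\frac{D+1}{2\Omega}\,\{k_\mu k'_\nu\}\,,\qquad
\{k_\mu k'_\nu\}=Z^2\partial_\mu\partial'_\nu\ln Z\,,\qquad
Z=1-\frac y2=\frac{\eta^2+\eta'^2-\|\Delta\vec x\|^2}{2\eta\eta'}\,.
\end{equation}
Here braces denote the sum over Killing vectors. Using $f=\eta k_0$, the components are
\begin{align}
&\{ff'\}=-1\,,\qquad\{k_if'\}=a^2\Delta x_i\,,\qquad\{fk'_j\}=-a'^2\Delta x_j\,,\nonumber\\
&\{k_ik'_j\}=(aa')^2\Big(\Delta x_i\Delta x_j-\frac12\|\Delta\vec x\|^2\delta_{ij}\Big)+\frac12(a^2+a'^2)\delta_{ij}\,.
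\end{align}
Taking spatial derivatives, we obtain
\begin{equation}
\{w_if'\}=a^2\Delta x_i\,,\qquad\{fw'_j\}=-a'^2\Delta x_j\,,\qquad\{w_iw'_j\}=N_{ij}\,,
\end{equation}
with $N_{ij}$ as in~(\ref{N}). Inserting these and~(\ref{KV}) into~(\ref{solD}) gives~(\ref{graviton}).

\end{document}
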